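\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newenvironment{pf}[1]{\medskip\noindent{\bf #1:}\ }{\hfill$\Box$\medskip}

\begin{document}
\title{Testing Equality in Graphs, One Cycle at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Players at the vertices of a connected graph hold $n$-bit strings and
wish to find out, by deterministic communication along the edges, whether
the strings coincide. Alon, Efremenko and Sudakov proved that $n/2+o(n)$
bits for each edge of a $2$-edge connected spanning multigraph suffice.
We prove this from first principles in under a page, with the same error
term. The protocol is explicit, and its analysis consists of adding up the
equations along one cycle and contracting that cycle. A separate short
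argument shows that the lower bound given by fractional packings of cuts
is asymptotically tight for every graph, answering a question of the
same authors.
\end{abstract}

\section{The problem}

Each of the $k\geq 2$ vertices of a connected graph $G$ is occupied by a
player who holds a string of $n$ bits. The players exchange messages along
the edges until all of them know whether the $k$ strings are identical.
Protocols are deterministic and static: the order of the messages, and the
sender, receiver and length of each, are fixed in advance. Write $f(n,G)$
for the least total number of bits in such a protocol, and put
$f(G)=\lim_{n\to\infty}f(n,G)/n$. The limit exists by subadditivity.

Comparing whole strings along a spanning tree gives $f(G)\leq k-1$. Liang
and Vaidya \cite{LV} found that this can be improved for complete graphs.
Alon, Efremenko and Sudakov \cite{AES} proved a general upper bound,
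Theorem \ref{t21} below, which is tight for many graphs. Their proof splits
the graph into blocks and numbers the vertices of each block along a proper
ear decomposition. From a Behrend-type set of integers \cite{Be} it then
builds a host graph in the style of Ruzsa and Szemer\'edi \cite{RS}, and
encodes the inputs as copies of the block in this host. The later papers
\cite{ST,ER} rely on the same host graphs, and we know of no other published
proof.

The proof given here uses no blocks, ear decompositions, Behrend sets or
host graphs. It keeps two ideas from the earlier work: messages of the form
$a+tb$, as in \cite{AES} (see \cite{ST} for the triangle), and Behrend's
use of the strict convexity of the sphere. The main change is that the
multiplier $t$ belongs to an edge rather than to a vertex. Each edge then
imposes a symmetric condition that survives contraction, so only a single
cycle has to be analyzed. In addition, the players transmit the squared
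length of $b$, which makes it unnecessary to encode the inputs. This last
device was used by Linial, Pitassi and Shraibman \cite{LPS} in the
number-on-the-forehead model.

\section{Results}

A multigraph is {\em $\lambda$-edge connected} if each of its cuts has at
least $\lambda$ edges. As in \cite{AES}, let $c_2(G)$ be the smallest size
of a $2$-edge connected multigraph on $V(G)$ formed from edges of $G$, each
taken at most twice. Logarithms are in base $2$. Our main purpose is a
simple proof of the following.

\begin{theo}[Alon, Efremenko and Sudakov \cite{AES}]
\label{t21}
Every connected graph $G$ on $k$ vertices satisfies
$$
f(n,G)\leq c_2(G)\left(\frac n2+O\big(\sqrt{n\log k}+\log k\big)\right),
$$
with an absolute implied constant. In particular, $f(G)\leq c_2(G)/2$.
\end{theo}

The entire proof is in Section \ref{s31}. Nothing else in the paper is
needed for it.

The remaining results concern the exact value of $f(G)$. A {\em fractional
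cover} of the cuts of $G$ is a nonnegative weighting of the edges in which
every cut has weight at least $1$. Let $fc(G)$ be the least total weight of
such a cover. By linear programming duality this is also the largest value
of a fractional packing of cuts, which is the definition used in \cite{AES}.

\begin{prop}[\cite{AES}]
\label{p22}
Every connected graph $G$ satisfies $f(n,G)\geq fc(G)\,n$.
\end{prop}

The two bounds give the exact values found in \cite{AES}.

\begin{coro}[\cite{AES}]
\label{c23}
If $G$ is Hamiltonian then $f(G)=k/2$. If $1\leq i\leq j$ then
$f(K_{i,j})=j$. If $G$ is $2$-edge connected and each of its $m$ edges has
an end of degree $2$, then $f(G)=m/2$.
\end{coro}

It is asked in \cite{AES} whether $f(G)$ always equals $c_2(G)/2$, whether
it always equals $fc(G)$, and whether $f(G)=k/2$ only for Hamiltonian
graphs. Replacing the linear functions $t\mapsto a+tb$ by harmonic functions
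settles all three questions.

\begin{theo}
\label{t24}
Every connected graph $G$ satisfies $f(n,G)\leq fc(G)\,n+O_G(\sqrt n)$.
Hence $f(G)=fc(G)$.
\end{theo}

For example, the Petersen graph is not Hamiltonian and has $fc=5$ and
$c_2=11$ (see \cite{AES}), so the first and third questions have negative
answers.

The closest earlier work to Theorem \ref{t24} is that of Vrana and
Christandl \cite{VC} on entanglement distillation. Extending an argument of
Strassen, they single out a space of edge labelings by a sum of local
quadratic terms, which they obtain from the orthogonal representations of
Lov\'asz, Saks and Schrijver. We borrow the idea of such a sum. Their
construction could also be used to prove Theorem \ref{t24}, although we
have not seen this consequence noted. We use instead the rubber band
argument of Linial, Lov\'asz and Wigderson \cite{LLW}.

\section{Proofs}

\subsection{The upper bound}
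\label{s31}

In the following lemma loops and parallel edges are allowed, and
$\|\cdot\|$ is the Euclidean norm.

\begin{lemma}
\label{l31}
Every $2$-edge connected multigraph $H$ with at most $k$ vertices has an
edge labeling $t:E(H)\to\{0,1,\ldots,k-1\}$ with the following property.
If vectors $a_v,b_v\in\R^d$, $v\in V(H)$, satisfy
\begin{equation}
\label{e1}
a_u+t(e)\,b_u=a_v+t(e)\,b_v
\qquad\mbox{and}\qquad \|b_u\|^2=\|b_v\|^2
\end{equation}
for every edge $e=uv$, then all the pairs $(a_v,b_v)$ are equal.
\end{lemma}

\begin{pf}{Proof}
We use induction on the number of vertices. For one vertex any labeling
works. Otherwise $H$, being connected and bridgeless, contains a cycle
$v_0,v_1,\ldots,v_q,v_{q+1}=v_0$ with $1\leq q\leq k-1$ (for $q=1$, a pair of
parallel edges). Give its edge $v_iv_{i+1}$ the label $i$, for
$0\leq i\leq q$. Contract the cycle to a single vertex. Every cut of the
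resulting multigraph $H'$ is a cut of $H$, so $H'$ is $2$-edge connected.
Label the remaining edges by applying the induction hypothesis to $H'$.

Assume (\ref{e1}), and write $(a_i,b_i)$ for the pair at $v_i$. On the cycle
we have
\begin{equation}
\label{e2}
a_{i+1}-a_i=i\,(b_i-b_{i+1}),\qquad 0\leq i\leq q.
\end{equation}
The sum of these equations is $0=b_1+\cdots+b_q-qb_0$. Since all the $b_i$
have the same norm,
$$
\sum_{i=1}^q\|b_i-b_0\|^2
=2q\|b_0\|^2-2\langle b_1+\cdots+b_q,\,b_0\rangle=0 .
$$
Thus the $b_i$ are all equal, and by (\ref{e2}) so are the $a_i$. Assign this
common pair to the contracted vertex. Then (\ref{e1}) holds in $H'$, and by
induction all pairs are equal.
\end{pf}

\begin{pf}{Proof of Theorem \ref{t21}}
Let $H$ be a multigraph attaining $c_2(G)$, labeled as in Lemma \ref{l31}.
Put $d=\lceil\sqrt{n/\log k}\,\rceil$ and $s=\lceil n/(2d)\rceil$. Player $v$
pads his string with zeros to length $2ds$ and reads it as two vectors
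$a_v,b_v\in\{0,1,\ldots,2^s-1\}^d$. For each edge $e=uv$ of $H$ one end,
say $u$, sends
$$
a_u+t(e)\,b_u\qquad\mbox{and}\qquad\|b_u\|^2
$$
to the other, who checks (\ref{e1}). Equal inputs pass all the checks, and
by the lemma no other inputs do. The outcome is collected and announced
along a spanning tree, using $2(k-1)\leq 2c_2(G)$ further bits.

Each message consists of $d$ nonnegative integers smaller than $k2^s$ and
one smaller than $d4^s$. Its length is therefore
$$
d\,(s+\lceil\log k\rceil)+2s+\lceil\log d\rceil
=\frac n2+O\big(\sqrt{n\log k}+\log k\big),
$$
and there are $c_2(G)$ such messages.
\end{pf}

\subsection{The lower bound}

The two arguments in this subsection follow \cite{AES} and are included for
completeness.

\begin{pf}{Proof of Proposition \ref{p22}}
Suppose a correct protocol sends $\beta(e)n$ bits along each edge $e$. We
show that $\beta$ is a fractional cover. If not, some cut $(S,\overline S)$
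carries fewer than $n$ bits. Then there are strings $x\neq y$ for which the
all-$x$ run and the all-$y$ run produce the same messages across this cut.
Give $x$ to the players in $S$ and $y$ to the others. By induction on the
messages, the players in $S$ see the all-$x$ run and the others see the
all-$y$ run. So they accept, a contradiction.
\end{pf}

\begin{pf}{Proof of Corollary \ref{c23}}
Summing over the $k$ cuts around single vertices gives $fc(G)\geq k/2$, and
a Hamilton cycle gives $c_2(G)\leq k$.

In $K_{i,j}$ the cuts around the $j$ vertices of the larger side are
disjoint, so $fc\geq j$. A cycle of length $2i$ (a doubled edge if $i=1$),
with a doubled edge at each remaining vertex, gives $c_2\leq 2j$.

In the last case $c_2(G)\leq m$. The edges of $G$ split into paths, possibly
closed, of length at least $2$ whose inner vertices have degree $2$. Any two
edges of one such path form a cut. In a fractional cover the average weight
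on each path is thus at least $1/2$, and $fc(G)\geq m/2$.
\end{pf}

\subsection{Matching the lower bound}

Let $H$ be a loopless $\lambda$-edge connected multigraph on $V(G)$, where
$\lambda\geq1$. Let $F$ be its edge set and $F_v$ the set of edges at $v$.
Fix a vertex $r$ and a set $B\subseteq F_r$ of $\lambda$ edges. Let $L$ be the
line graph of $H$: its vertex set is $F$, and two members of $F$ are adjacent
if they share an end. Given nonnegative weights $w$ on the edges of $L$, the
{\em energy} of a function $p:F\to\R^d$ is
$$
Q(p)=\sum_{ee'\in E(L)}w_{ee'}\,\|p(e)-p(e')\|^2 .
$$
The next lemma is the argument of \cite{LLW}, applied to $L$. It uses
Menger's theorem: if no set of fewer than $\lambda$ vertices meets all paths
between two vertex sets of a graph, then the two sets are joined by
$\lambda$ disjoint paths, where a path may be a single vertex.

\begin{lemma}
\label{l32}
There are positive integer weights $w$ and a rational $F\times B$ matrix $P$
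such that, for all $d$ and all $x:B\to\R^d$,
\begin{enumerate}
\item[(i)] $Px$ is the unique extension of $x$ to $F$ of minimum energy;
\item[(ii)] for each vertex $v$, the restriction of $Px$ to $F_v$
determines $x$.
\end{enumerate}
\end{lemma}

\begin{pf}{Proof}
The energy is a sum over coordinates, so we may assume $d=1$. Call $w\geq0$
{\em admissible} if every vertex of $L$ is joined to $B$ by a path whose
edges have positive weight. Since $L$ is connected, positive weights are
admissible. Write $p=(x,y)$, where $y$ lists the values outside $B$. Then
$$
Q(x,y)=y^{\top}Ay-2y^{\top}Cx+Q(x,0),
$$
where $A$ is symmetric and the entries of $A$ and $C$ are integer linear
forms in $w$. For admissible $w$ the matrix $A$ is positive definite,
because $Q(0,y)=0$ forces $y=0$. The unique minimizer is then
$Px=(x,A^{-1}Cx)$. This gives (i), and shows that the entries of $(\det A)P$
are integer polynomials in $w$.

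Fix $v$. Deleting fewer than $\lambda$ edges from $H$ leaves a connected
multigraph that still has an edge of $B$ and an edge of $F_v$. By Menger's
theorem, $L$ has $\lambda$ disjoint paths from $B$ to $F_v$. Let $P_v$ be the
$\lambda\times\lambda$ submatrix of $P$ whose rows correspond to their last
vertices. Grow the paths into $\lambda$ disjoint trees covering the vertices
of $L$, and note that each tree contains exactly one member of $B$. Give
weight $1$ to the edges of these trees and $0$ to all others. These weights
are admissible. The extension of $x$ that is constant on each tree has
energy $0$, so it is $Px$, and $P_v$ is a permutation matrix.

Hence $(\det A)^{\lambda}\det P_v$ is a nonzero polynomial in $w$, for each
$v$. The product of these $k$ polynomials is nonzero at some point with
positive integer coordinates. There every $P_v$ is invertible, which
gives (ii).
\end{pf}

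\begin{pf}{Proof of Theorem \ref{t24}}
Let $\beta$ be an optimal fractional cover. It may be taken rational, as it
solves a linear program with integer data. Let $\lambda$ be a common
denominator of its values, and form $H$ by taking $\lambda\beta(e)$ copies of
each edge $e$. Then $H$ is $\lambda$-edge connected and has $\lambda\,fc(G)$
edges. Take $w$ and $P$ from Lemma \ref{l32}, and a positive integer $N$ for
which $NP$ is integral. Assign each edge $ee'$ of $L$ to one common end of
$e$ and $e'$. This splits the energy as $Q=\sum_vQ_v$, where $Q_v(p)$ depends
only on the values of $p$ on $F_v$. All these choices, and the implied
constants below, depend only on $G$.

Put $d=\lceil\sqrt{n/\lambda}\,\rceil$. Player $v$ reads his padded string as
a function $x_v:B\to\{0,1,\ldots,2^d-1\}^d$ and computes $p_v=NPx_v$. The
values of $p_v$ are integer vectors with coordinates of size $O(2^d)$. There
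are two tests.
\begin{enumerate}
\item For each edge $e=uv$ of $H$, the two ends check that $p_u(e)=p_v(e)$.
This takes $d(d+O(1))=n/\lambda+O(\sqrt n)$ bits per edge.
\item Each player $v$ sends the integer $Q_v(p_v)=O(d4^d)$ along a fixed path
to $r$, who checks that $\sum_vQ_v(p_v)=Q(p_r)$. This takes $O(\sqrt n)$ bits.
\end{enumerate}
Including the announcement of the outcome, the cost is
$fc(G)\,n+O(\sqrt n)$.

Equal inputs pass both tests. Conversely, suppose both tests are passed. By
the first, there is one function $p$ on $F$ that agrees with $p_v$ on $F_v$
for every $v$. In particular, $p$ and $p_r$ both extend $Nx_r$. By the second
test, $Q(p)=\sum_vQ_v(p_v)=Q(p_r)$, so $p=p_r$ by (i). Thus $p_v$ and $p_r$
agree on $F_v$, and (ii) gives $x_v=x_r$ for every $v$.
\end{pf}

\section{Open problems}

\begin{itemize}
\item
How fast does $f(n,G)-fc(G)\,n$ grow for a fixed graph $G$? It is
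$O(\sqrt n)$ by Theorem \ref{t24}. For cycles, Shangguan and Tamo \cite{ST}
deduce from the removal lemma that it tends to infinity.
\item
The error term in Theorem \ref{t21} depends polynomially on $k$. Our proof of
Theorem \ref{t24} gives no such bound, as its constants depend on the
denominator $\lambda$. Is $f(n,G)\leq fc(G)\,n+k^{O(1)}\sqrt n$ for all
connected graphs?
\end{itemize}

\end{document}
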